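\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FOt}{\mathrm{FO}^2}
\newcommand{\Ct}{\mathrm{C}^2}
\newcommand{\Uo}{\mathrm{U}_1}
\newcommand{\Uc}{\mathrm{U}_1^{\#}}
\newcommand{\WF}{\mathrm{WFOMC}}
\newcommand{\Po}{\#\mathrm{P}_1}
\newcommand{\tin}{\mathit{in}}
\newcommand{\tout}{\mathit{out}}

\begin{document}

\title{Weighted model counting with several axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuusisto and Lutz proved that symmetric weighted first-order model counting (WFOMC) takes polynomial time for two-variable logic $\FOt$ with a functionality axiom and for the uniform one-dimensional fragment $\Uo$. Later work added counting quantifiers to $\FOt$, together with axioms that nearly always concern a single relation. We determine how the standard axioms can be combined. WFOMC is in polynomial time for $\Uo$ with threshold and modulo counting quantifiers, \emph{any number} of tree, forest and successor axioms, and one further axiom requiring a linear order, a total preorder, an equivalence, or an acyclic, connected or strongly connected graph. The trees and forests may have any arity. Conversely, any two axioms of the second kind, or a single partial order or transitive relation, make WFOMC $\Po$-hard for a fixed sentence of plain $\FOt$ with fixed weights. This classifies all finite lists of these axioms on distinct relations.
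\end{abstract}

\section{Introduction}

Weighted first-order model counting is the task of computing the total weight of the models of a sentence over the domain $\{0,\dots,n-1\}$. In the symmetric version $\WF$, the weight of a fact depends only on its relation symbol and its truth value. We study data complexity: the sentence and the weights are fixed, and $n$ is given in unary.

The problem is in polynomial time for $\FOt$ \cite{skolem} and $\Po$-hard for some three-variable sentence \cite{beame}. Kuusisto and Lutz \cite{kl} extended the positive result to $\FOt$ with one functionality axiom and, separately, to the uniform one-dimensional fragment $\Uo$ of \cite{hella,kieku}, which speaks about relations of all arities. Ku\v{z}elka \cite{kuzelka} then covered all of two-variable logic with counting, $\Ct$; for modulo counting, see \cite{sun}. The logic $\Ct$ remains tractable when one relation is required to be a tree \cite{tree}, a linear order \cite{order}, a forest, acyclic or connected \cite{malhotra}, or strongly connected or bipartite \cite{polys}.

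Much less is known about axioms on several relations. The closest earlier work is by Kuang et al.\ \cite{two}; see also \cite{ordered}. They show that $\Ct$ is tractable with a linear order and \emph{one} unrelated successor relation. They also show that $\FOt$ with two linear orders or two acyclic relations is $\Po$-hard, where the reduction is allowed to vary the weights. The article \cite{ordered} asks how close to a second linear order a tractable fragment can get.

Our first result removes the bound on the number of successor relations, and it applies equally to trees and forests. The underlying logic is $\Uc$, the extension of $\Uo$ by quantifiers that count tuples up to a threshold or modulo a constant. It contains $\Ct$ and both logics of \cite{kl}. We give rank $0$ to the function, forest, tree and successor axioms. We give rank $1$ to linear orders, total preorders, equivalences, acyclicity, connectedness and strong connectedness, and rank $2$ to partial orders and transitivity. Theorem~\ref{upper} states that $\WF$ for $\Uc$ is in polynomial time under every list of axioms whose ranks add up to at most $1$. For a simple example, fix any $r$. Then the $r$-tuples of pairwise edge-disjoint spanning trees of $K_n$ can be counted in polynomial time, even if the unused edges must form a connected graph with all degrees even.

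Our second result is that the bound on the rank is exact. For every list of rank at least $2$, some $\FOt$-sentence with fixed weights has a $\Po$-hard counting problem. Theorem~\ref{main} states the resulting classification. For two linear orders, it strengthens the hardness result of \cite{two} from varying to fixed weights.

The algorithm uses the representation of forests in an exterior algebra due to Caracciolo et al.\ \cite{cjsss,css}, which was applied to a single hyperforest in the complete hypergraph in \cite{bedini}. We take one copy of the algebra for each forest. The main point is that only polynomially many monomials remain modulo the symmetries of the domain, and that Newton's identities let us multiply without breaking these symmetries. The lower bounds encode tilings, as in \cite{two}. The difficulty there is that fixed weights rule out the usual interpolation in the weights. We replace it by inequations between counts and by a $2$-adic interpolation in the domain size.

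\section{Preliminaries}

Vocabularies are finite and relational, equality is available, and domains are nonempty. We identify $n$ with $\{0,\dots,n-1\}$ and put $0^0=1$. Weight functions $w,\bar w$ map relation symbols to $\mathbb{Q}$. The \emph{weight} of a model is the product of $w(R)$ over its true facts $Ru_1\dots u_k$ and of $\bar w(R)$ over its false ones. We write $\WF(\varphi,n,w,\bar w)$ for the total weight of the models of $\varphi$ with domain $n$.

The class $\Po$ consists of the $\#\mathrm{P}$-functions with unary input. A function with unary input is \emph{$\Po$-hard} if every function in $\Po$ can be computed in polynomial time with it as an oracle. The class $\Po$ contains $\Po$-hard functions \cite{valiant,beame}.

For a set $Y$ of variables, a \emph{$Y$-atom} is an atom, other than an equality, whose set of variables is exactly $Y$. The logic $\Uc$ is generated by the following rules.
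\begin{enumerate}
\item Equalities and atoms with at most one variable are formulae.
\item Boolean combinations of formulae are formulae.
\item Let $Y\subseteq X=\{x_0,\dots,x_k\}$, and let $\psi$ be a Boolean combination of $Y$-atoms and of formulae with free variables in $X$. If $A\subseteq\mathbb{N}$ is ultimately periodic, then $\exists^A(x_1,\dots,x_k)\,\psi$ (for $k\geq1$) and $\exists^A(x_0,\dots,x_k)\,\psi$ are formulae.
\end{enumerate}
The quantifier $\exists^A$ says that the number of satisfying tuples belongs to $A$. Allowing only $A=\{1,2,\dots\}$ gives $\Uo$. Allowing only two variables gives $\Ct$ with modulo counting. Note that a block of variables is counted as a whole: $\forall x\,\exists^{\{3\}}(y,z)\,Rxyz$ is in $\Uc$, but $\forall x\forall y\,\exists^{\{1\}}z\,Rxyz$ is not.

\subsection{Types and tables}

The \emph{span} of a fact $Ru_1\dots u_k$ is the set $\{u_1,\dots,u_k\}$. The \emph{$1$-type} of an element $u$ records the truth values of the facts with span $\{u\}$. For $|S|\geq2$, a \emph{table on $S$} assigns truth values to the facts with span $S$. Apart from nullary facts, a model is thus an independent choice of $1$-types and tables.

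\subsection{Axioms and their ranks}

A \emph{hypergraph} on $V$ is a set $F$ of subsets of $V$, each of size at least two. Its \emph{incidence graph} has the nodes $V\cup F$ and joins each $S\in F$ to the elements of $S$. We call $F$ a \emph{forest} or a \emph{tree} if its incidence graph is one. The hypergraph of a relation consists of those spans of its true facts that have size at least two. We consider the following axioms on a symbol $R$, which is binary unless stated otherwise.
\begin{description}
\item[Rank 0.] $R$ is a function. The hypergraph of $R$ is a forest, or a tree; here $R$ may have any arity $\geq2$. $R$ is the successor relation of some linear order.
\item[Rank 1.] $R$ is a strict linear order. $R$ is a total preorder. $R$ is an equivalence. $R$ has no directed cycles or loops. $R$ is a connected simple undirected graph. $R$ is strongly connected.
\item[Rank 2.] $R$ is a strict partial order. $R$ is transitive.
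\end{description}
An \emph{axiom list} $\Gamma$ is a finite conjunction of such axioms on pairwise distinct symbols. Its \emph{rank} is the sum of their ranks. The usual undirected and rooted variants of trees and forests are obtained by adding $\Ct$-conjuncts.

\section{Counting for $\Uc$ with axioms}

Fix a sentence $\varphi$ of $\Uc$ and an axiom list $\Gamma$ of rank at most $1$. Functionality is expressible in $\Uc$, and a successor relation is an asymmetric tree with in- and out-degrees at most one. We can therefore assume that $\Gamma$ consists of forest or tree axioms on symbols $R_1,\dots,R_r$ and of at most one axiom of rank $1$, on a symbol $D$. We move any requirement on the loops of $D$ into $\varphi$. The axiom then says that $D$ without its loops lies in a certain class $\mathcal{D}$ of loopless digraphs. If there is no axiom of rank $1$, we add a symbol $D$, let $\varphi$ say that it is empty, and let $\mathcal{D}$ contain all loopless digraphs. Whether a model satisfies $\Gamma$ now depends only on its tables. Let $p$ be the greatest arity, and let $V=n$ be the domain.

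\subsection{Eliminating the quantifiers}

By the usual Scott normal form construction (Appendix~\ref{appscott}), we may assume that there are no nullary symbols and that $\varphi$ is
\begin{equation}\label{scott}
\forall x\,\varphi_0(x)\ \wedge\ \bigwedge_{i=1}^{s}\forall x_0\bigl(P_ix_0\leftrightarrow\exists^{A_i}(x_1,\dots,x_{k_i})\,\varphi_i(x_0,\dots,x_{k_i})\bigr).
\end{equation}
Here all $\varphi_i$ are quantifier-free. The relational atoms of $\varphi_i$ with at least two variables are $Y_i$-atoms for a single set $Y_i$, which we take to be empty if there are no such atoms. Let $e$ be a common eventual period of the sets $A_i$ and let $\zeta$ be a primitive $e$th root of unity. We compute in the fixed number field $K=\mathbb{Q}(\zeta)$.

A \emph{local system} consists of a colouring of $V$, with a fixed finite set of colours, and of a number $\omega_S(\beta)\in K$ for each table $\beta$ on each set $S\subseteq V$ with $2\leq|S|\leq p$. These numbers must be invariant under the colour-preserving permutations of $V$. The \emph{value} of the system is
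\[
\sum_{(\beta_S)_S\,\models\,\Gamma}\ \prod_S\omega_S(\beta_S),
\]
where the sum ranges over all choices of tables that satisfy $\Gamma$. The next proof follows the idea of \cite{kuzelka} of removing counting quantifiers by interpolation.

\begin{lemma}\label{local}
Computing $\WF(\varphi\wedge\Gamma,n,w,\bar w)$ reduces in polynomial time to computing values of local systems on $V$.
\end{lemma}

\begin{proof}
The indicator function of $A_i$ is the sum of a periodic function $N\mapsto\sum_{j<e}a_{ij}\zeta^{jN}$ and a function that has values $b_{i0},\dots,b_{i,t-1}$ at $0,\dots,t-1$ and vanishes elsewhere. Put
\[
h_i(N,\delta):=\sum_{j<e}a_{ij}\zeta^{jN}+\sum_{j<t}b_{ij}\,\frac{\delta^{-j}}{j!}\sum_{l=0}^{j}(-1)^{j-l}\binom{j}{l}(l\delta)^N .
\]
The factor after $b_{ij}$ equals $\delta^{N-j}$ times the number of partitions of an $N$-element set into $j$ blocks. That number is $0$ for $N<j$ and $1$ for $N=j$. Hence $h_i(N,\delta)$ is a polynomial in $\delta$ of degree at most $N$, and $h_i(N,0)$ is the indicator function of $A_i$.

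Consider all models of $\forall x\,\varphi_0\wedge\Gamma$. In such a model, let $N_i(u)$ be the number of tuples $(u,u_1,\dots,u_{k_i})$ satisfying $\varphi_i$. For all $i$ and $u$, multiply the weight of the model by $h_i(N_i(u),\delta)$ if $P_iu$ holds, and by $1-h_i(N_i(u),\delta)$ otherwise. The sum $Z(\delta)$ of the modified weights is a polynomial of degree $n^{O(1)}$, and $Z(0)$ is the required count. By interpolation, it suffices to compute $Z(\delta)$ for positive integers $\delta\leq n^{O(1)}$.

Fix such a $\delta$. Both $h_i$ and $1-h_i$ are linear combinations of the functions $N\mapsto\lambda^N$, where $\lambda$ runs through the list $\zeta^0,\dots,\zeta^{e-1},0,\delta,\dots,(t-1)\delta$. Expanding the product, each element $u$ selects for each $i$ a position in this list, and thereby a base $\lambda_i(u)$. Let the colour of $u$ consist of its $1$-type and these $s$ positions. We discard $1$-types that violate $\varphi_0$. Colourings with the same class sizes contribute equally to $Z(\delta)$. So we treat one colouring for each of the polynomially many vectors of class sizes and multiply by a multinomial coefficient.

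Fix the colouring. It determines the weights of the $1$-types and the coefficients of the selected terms. In addition, each tuple $(u_0,\dots,u_{k_i})$ satisfying $\varphi_i$ contributes a factor $\lambda_i(u_0)$. Assign this tuple to the set $S=\{u_j\mid x_j\in Y_i\}$. If $|S|\leq1$, the colouring determines whether the tuple satisfies $\varphi_i$. Otherwise, the colouring and the table on $S$ determine this, because every $Y_i$-atom becomes a fact with span $S$. Let $\omega_S(\beta)$ be the weight of the facts in $\beta$ times the factors contributed under $\beta$ by the tuples assigned to $S$. These numbers can be computed by listing all tuples, and they form a local system. The contribution of the colouring is the value of this system times the factors determined by the colouring alone.
\end{proof}

\subsection{Eliminating the forests}

Consider the exterior algebra over $K$ with anticommuting generators $\bar\psi_v,\psi_v$ for $v\in V$. An element is \emph{even} if all its monomials have even degree. Even elements commute with everything. For $a\in K^V$, put
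\[
\eta(a):=\Bigl(\sum_va_v\bar\psi_v\Bigr)\Bigl(\sum_va_v\psi_v\Bigr),
\]
and let $\eta_v:=\eta(\mathbf{e}_v)$, where $\mathbf{e}_v$ is a unit vector. Write $\int X$ for the coefficient of $\prod_v\eta_v$ in $X$. Collecting the barred and the unbarred factors separately shows that
\begin{equation}\label{det}
\int\eta(a_1)\cdots\eta(a_m)=
\begin{cases}\det(a_1,\dots,a_n)^2&\text{if }m=n,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $z\in K$ and $S\subseteq V$ with $|S|\geq2$, choose $u\in S$ and define
\[
f_S:=\prod_{v\in S\setminus\{u\}}\eta(\mathbf{e}_v-\mathbf{e}_u)\ -\ z\,(|S|-1)\prod_{v\in S}\eta_v .
\]
Another choice of $u$ changes the vectors $\mathbf{e}_v-\mathbf{e}_u$ by a matrix of determinant $\pm1$, so $f_S$ does not depend on $u$. The following identity is due to Caracciolo, Sokal and Sportiello \cite{css}. We include a short proof.

\begin{lemma}[cf.\ \cite{css}]\label{forest}
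For a hypergraph $F$ on $V$, the number $\int\prod_{v\in V}(1+z\eta_v)\prod_{S\in F}f_S$ is $z^c$ if $F$ is a forest with $c$ components, and $0$ if $F$ is not a forest.
\end{lemma}

\begin{proof}
Expand the product. A term is given by the set $J\subseteq V\cup F$ of factors in which the second summand is chosen. Its scalar coefficient has a factor $z$ for each $v\in J\cap V$ and a factor $-z(|S|-1)$ for each $S\in J\cap F$. Read its vectors as the edges of a multigraph $H$ on $V\cup\{*\}$, where $\mathbf{e}_v-\mathbf{e}_u$ joins $v$ to $u$ and $\mathbf{e}_v$ joins $v$ to $*$. The vectors are then the columns of the reduced incidence matrix of $H$. By (\ref{det}), the term contributes its coefficient if $H$ is a tree, and $0$ otherwise.

Let $H'$ be the incidence graph of $F$ with a new node $*$ joined to all nodes in $J$. We obtain $H$ from $H'$ by contracting one edge at each node $S\in F$: the edge to $*$ if $S\in J$, and the edge to the chosen $u\in S$ otherwise. The contracted edges contain no cycle, so $H$ is a tree iff $H'$ is. This holds iff $F$ is a forest and $J$ contains exactly one node from each component of the incidence graph. For a forest, the sum over $J$ therefore factors over the components. A component with nodes $V'\cup F'$ has $\sum_{S\in F'}|S|=|V'|+|F'|-1$ edges, so it contributes $z\bigl(|V'|-\sum_{S\in F'}(|S|-1)\bigr)=z$.
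\end{proof}

From now on we use $r$ disjoint sets of generators, one for each $R_i$, with parameters $z_i$ and elements $\eta^i_v$ and $f^i_S$. The symbol $\int$ now extracts the coefficient of $\prod_{i,v}\eta_v^i$. Given a local system, put
\[
\Omega_S:=\sum_{\beta}\omega_S(\beta)\prod_{i\,:\,\beta\text{ has a true }R_i\text{-fact}}f^i_S .
\]
For $u\neq v$ and $a,b\in\{0,1\}$, let $\Omega^{ab}_{uv}$ be the part of the sum $\Omega_{\{u,v\}}$ in which $Duv$ and $Dvu$ have the truth values $a$ and $b$. For a class $\mathcal{C}$ of loopless digraphs and $U\subseteq V$, define
\begin{equation}\label{family}
X_{\mathcal{C}}(U):=\sum_{H\in\mathcal{C}\text{ with vertex set }U}\ \ \prod_{\{u,v\}\subseteq U}\Omega_{uv}^{H(u,v)H(v,u)},
\end{equation}
where $H(u,v)\in\{0,1\}$ indicates an edge from $u$ to $v$. Consider the number
\begin{equation}\label{integral}
\int X_{\mathcal{D}}(V)\prod_{3\leq|S|\leq p}\Omega_S\ \prod_{v\in V}\prod_{i=1}^r(1+z_i\eta^i_v).
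\end{equation}
Expand it over the tables and apply Lemma~\ref{forest} to each set of generators. We get the sum of $\prod_S\omega_S(\beta_S)\prod_iz_i^{c_i}$ over the choices of tables in which $D$ lies in $\mathcal{D}$ and each $R_i$ is a forest, $c_i$ being its number of components. The value of the local system is obtained by setting $z_i=1$ for forest axioms and interpolating the coefficient of $z_i^1$ for tree axioms. It remains to evaluate (\ref{integral}) for given numbers $z_i$.

\subsection{Computing modulo symmetry}

For a coloured set $U\subseteq V$, let $\Lambda_U$ be the algebra generated by the $2r$ generators at each element of $U$. The group $G$ of colour-preserving permutations of $U$ acts on $\Lambda_U$ by algebra automorphisms. A monomial is given by a set $I_v\subseteq\{1,\dots,2r\}$ for each $v\in U$, with the generators written in a fixed order. Fix also a linear order on these sets. A monomial is \emph{sorted} if $v\mapsto I_v$ is nondecreasing on each colour class. It is \emph{null} if two elements of the same colour carry the same set of odd size. With $\ell$ colours there are at most $(n+1)^{\ell4^r}$ sorted monomials.

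We define a linear map $\nu_U:\Lambda_U\to\Lambda_U$. It sends null monomials to $0$. It sends any other monomial $M$ to $gM$, where $g\in G$ is chosen so that $gM$ is sorted up to sign. Two such choices differ by a permutation that only permutes elements carrying equal sets of even size. Such a permutation fixes $M$, so $\nu_U$ is well defined. It is easy to compute on monomials, and $\nu_U(gX)=\nu_U(X)$ for all $g\in G$.

For a null monomial $M$, some transposition $g\in G$ satisfies $gM=-M$, and so $M=\frac12(M-gM)$. It follows that $X-\nu_U(X)$ is always a linear combination of elements of the form $Y-gY$ with $g\in G$. This has three immediate consequences.
\begin{enumerate}
\item[(S1)] If $Z$ is $G$-invariant, then $\nu_U(XZ)=\nu_U(\nu_U(X)Z)$.
\item[(S2)] Let $U$ be the disjoint union of $U'$ and $U''$, and let $\nu'$ be the map for the colouring refined by this partition. Then $\nu_U\circ\nu'=\nu_U$. Moreover, $\nu'(X'X'')=\nu'\bigl(\nu_{U'}(X')\,\nu_{U''}(X'')\bigr)$ for $X'\in\Lambda_{U'}$ and $X''\in\Lambda_{U''}$.
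\item[(S3)] We have $\int X=\int\nu_V(X)$, because $G$ fixes $\prod_{i,v}\eta^i_v$.
\end{enumerate}

We cannot apply (S1) to the factors of (\ref{integral}) one at a time, since a single $\Omega_S$ is not invariant. The next lemma avoids this problem.

\begin{lemma}\label{newton}
Let $W_1,\dots,W_m\in\Lambda_U$ be even elements, each involving at most $p$ elements of $U$, such that $G$ preserves the list as a multiset. From this list and $\nu_U(X)$, we can compute $\nu_U(XW_1\cdots W_m)$ in time polynomial in $n$ and the length of the input.
\end{lemma}

\begin{proof}
The $W_l$ commute. Let $\sigma_j$ be their $j$th elementary symmetric polynomial, and let $\pi_i=\sum_lW_l^i$. Each $W_l^i$ lies in a subalgebra of dimension at most $4^{rp}$, so $\pi_i$ can be written out explicitly. Moreover, $\pi_i$ is $G$-invariant. Newton's identities and (S1) give
\[
\nu_U(X\sigma_j)=\frac1j\sum_{i=1}^j(-1)^{i-1}\,\nu_U\bigl(\nu_U(X\sigma_{j-i})\,\pi_i\bigr).
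\]
Each product on the right has polynomially many terms. We apply the recurrence for $j=1,\dots,m$ and note that $\sigma_m=W_1\cdots W_m$. Every coefficient of $\nu_U(X\sigma_j)$ is a signed sum of at most exponentially many products of at most $m+1$ input coefficients. Hence all numbers have polynomial length.
\end{proof}

\subsection{The axiom of rank one}

A \emph{family} $X$ assigns an even element $X(U)\in\Lambda_U$ to each $U\subseteq V$, such that $gX(U)=X(gU)$ for all colour-preserving permutations $g$ of $V$. We \emph{store} $X$ by recording $\nu_U(X(U))$ for one set $U$ for each vector of colour class sizes. The value at any other set $gU$ is recovered by applying $g$ and then $\nu_{gU}$.

For $B\subseteq\{00,01,10,11\}$, put $\Omega^B_{uv}=\sum_{ab\in B}\Omega^{ab}_{uv}$, and define
\begin{equation}\label{conv}
(X*_BX')(U):=\sum_{U'\subseteq U}X(U')\,X'(U\setminus U')\prod_{u\in U',\ v\in U\setminus U'}\Omega^B_{uv}.
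\end{equation}
The image of a single summand under $\nu_U$ can be computed in polynomial time from the stored values at $U'$ and $U\setminus U'$. Indeed, by (S2) we can multiply these two values, apply Lemma~\ref{newton} with the refined colouring, and then apply $\nu_U$. Sets $U'$ with the same colour class sizes give the same image, and their number is a product of binomial coefficients. So the image of the whole sum can be computed in polynomial time.

The recurrences below are classical; (\ref{robinson}) goes back to Robinson \cite{robinson}. Recurrences of this kind, with numerical weights, were used for $\WF$ in \cite{malhotra}.

\begin{lemma}\label{dense}
The element $\nu_V(X_{\mathcal{D}}(V))$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\mathit{Emp}$, $\mathit{Full}$, $\mathit{Sym}$ and $\mathit{All}$ be the families (\ref{family}) for the edgeless, complete, symmetric and arbitrary digraphs. Each has the form $\prod_{\{u,v\}\subseteq U}\Omega^B_{uv}$, so it can be stored by Lemma~\ref{newton}. Let $\mathbf{1}_k(U)$ be $1$ if $|U|=k$ and $0$ otherwise. Splitting off the least element or the least class shows that the families for linear orders and total preorders satisfy
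\begin{equation}\label{orders}
\mathit{Lin}=\mathbf{1}_0+\mathbf{1}_1*_{\{10\}}\mathit{Lin},\qquad
\mathit{Pre}=\mathbf{1}_0+(\mathit{Full}-\mathbf{1}_0)*_{\{10\}}\mathit{Pre}.
\end{equation}

Let $\mathcal{C}$ be a class of nonempty weakly connected digraphs and let $q$ be a nonzero integer. Define $X_{\mathcal{C},q}$ as in (\ref{family}), but sum over disjoint unions of members of $\mathcal{C}$, with a factor $q$ for each component. Write $\dot X(U)=|U|\,X(U)$. Marking a vertex and splitting off its component gives
\begin{equation}\label{components}
\dot X_{\mathcal{C},q}=q\,\dot X_{\mathcal{C}}*_{\{00\}}X_{\mathcal{C},q}.
\end{equation}
This determines each of $X_{\mathcal{C}}$ and $X_{\mathcal{C},q}$ from the other. For equivalences, we obtain $X_{\mathcal{C},1}$ from $X_{\mathcal{C}}=\mathit{Full}-\mathbf{1}_0$. For connected graphs, we obtain $X_{\mathcal{C}}$ from $X_{\mathcal{C},1}=\mathit{Sym}$.

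Now let $\mathcal{C}$ consist of strongly connected digraphs, and let $\mathcal{C}^*$ be the class of digraphs whose strong components all lie in $\mathcal{C}$. Then
\begin{equation}\label{robinson}
X_{\mathcal{C},-1}*_{\{00,10\}}X_{\mathcal{C}^*}=\mathbf{1}_0 .
\end{equation}
To see this, note that the left side counts each digraph in $\mathcal{C}^*$ once for every set of its source components, with sign given by the parity of that set. A nonempty digraph has a source component, so these signs cancel. If $\mathcal{C}$ contains only the one-vertex digraphs, then $X_{\mathcal{C},-1}(U)=(-1)^{|U|}\mathit{Emp}(U)$, and (\ref{robinson}) yields the family for acyclic digraphs. If $\mathcal{C}$ contains all strongly connected digraphs, then $X_{\mathcal{C}^*}=\mathit{All}$. In that case (\ref{robinson}) yields $X_{\mathcal{C},-1}$, and (\ref{components}) yields $X_{\mathcal{C}}$.

In each use of (\ref{orders})--(\ref{robinson}) at a nonempty set $U$, the unknown family occurs once at $U$, with a nonzero scalar coefficient, and otherwise only at proper subsets of $U$. We can thus store it by induction on $|U|$. By (\ref{family}), every stored coefficient is a signed sum of at most exponentially many products of at most $n^2$ coefficients of the $\Omega^{ab}_{uv}$. It therefore has polynomial length.
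\end{proof}

We note that the proof also covers bipartiteness: $\mathit{Emp}*_{\{00,11\}}\mathit{Emp}=X_{\mathcal{C},2}$ for the class $\mathcal{C}$ of connected bipartite graphs, and two uses of (\ref{components}) give $X_{\mathcal{C},1}$.

\begin{theorem}\label{upper}
Let $\varphi$ be a sentence of $\Uc$ and $\Gamma$ an axiom list of rank at most~$1$. Then $\WF(\varphi\wedge\Gamma,n,w,\bar w)$ can be computed in time polynomial in $n$ and the length of the weights. This remains true if the input also prescribes the cardinalities of some of the relations.
\end{theorem}

\begin{proof}
Lemma~\ref{dense} provides $\nu_V(X_{\mathcal{D}}(V))$. Lemma~\ref{newton} multiplies it by the remaining factors of (\ref{integral}), and (S3) gives the integral. Thus we can evaluate local systems, and Lemma~\ref{local} applies. For the last claim, the count is a polynomial of degree $n^{O(1)}$ in the constantly many weights $w(R)$, and the exponent of $w(R)$ records $|R|$. Its coefficients can be found by interpolation.
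\end{proof}

\section{Hardness for $\FOt$}

In this section all symbols are unary or binary and $\bar w$ is constantly $1$. Also $w$ is $1$ unless stated otherwise. We call an axiom list $\Gamma$ \emph{hard} if $n\mapsto\WF(\varphi\wedge\Gamma,n,w,\bar w)$ is $\Po$-hard for some $\FOt$-sentence $\varphi$ and some fixed weights.

\subsection{Tilings and inequations}

A \emph{tile set} is a finite set whose members $t$ have four colours $\tin_j(t)$ and $\tout_j(t)$, for $j=1,2$. One colour is called \emph{blank}. Let $1\leq m\leq N$, and put $s_1=1$ and $s_2=m$. A word $t_0\dots t_{N-1}$ of tiles is \emph{proper of width $m$} if the following hold for all $i$ and $j$.
\begin{enumerate}
\item[(T1)] The colour $\tin_j(t_i)$ is blank iff $i<s_j$.
\item[(T2)] $\tout_j(t_i)=\tin_j(t_{i+s_j})$, with indices taken modulo $N$.
\end{enumerate}
Such words describe tiled rectangles, read row by row. The next lemma is a form of the standard encoding of computations by tilings; see Appendix~\ref{apptiling}.

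\begin{lemma}\label{tiling}
There is a tile set such that every proper word of width $m$ has length $m^2$, and the number $\tau(N)$ of proper words of length $N$ is $\Po$-hard.
\end{lemma}

We fix this tile set. In our sentences, unary predicates assign exactly one tile to each element.

A \emph{count term} is an expression $\ell(x)=a_0+\sum_ia_i\,|\{y\mid\psi_i(x,y)\}|$ with integers $a_i$ and $\FOt$-formulae $\psi_i$. An \emph{inequation} is a condition $\forall x(\alpha(x)\rightarrow\ell(x)\neq0)$ with $\alpha$ in $\FOt$. Its \emph{factor} in a model is the product of $2^{\ell(u)}-1$ over all $u$ satisfying $\alpha$. The factor is nonzero iff the inequation holds. The following is a variant of the cancellation argument of \cite{skolem}.

\begin{lemma}\label{ineq}
By adding fresh symbols with fixed weights and an $\FOt$-conjunct, we can multiply the weight of every model by the factor of a given inequation.
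\end{lemma}

\begin{proof}
Require that fresh unary predicates $U$ and $U'$ partition the set defined by $\alpha$, and that $F_ixy\leftrightarrow(Ux\wedge\psi_i(x,y))$ for fresh $F_i$. Put $w(U)=2^{a_0}$, $w(U')=-1$ and $w(F_i)=2^{a_i}$. An element $u$ contributes $2^{\ell(u)}$ if it lies in $U$, and $-1$ if it lies in $U'$. Summing over $U$ gives the factor.
\end{proof}

We can therefore use inequations in our sentences, provided that we can compute and divide out their factors.

Consider disjoint sets $\alpha,\beta$ in a linear order, whose elements carry labels from a fixed finite set. We say that $\alpha$ is \emph{matched to} $\beta$ if, for some $h\geq0$, the two sets can be listed as $a_1<b_1<\dots<a_h<b_h$ with $a_i\in\alpha$ and $b_i\in\beta$ carrying the same label.

\begin{lemma}\label{match}
For $\FOt$-definable sets and labels, being matched is expressible by an $\FOt$-sentence and inequations. When it holds, the product of the factors is $4^{-h}$.
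\end{lemma}

\begin{proof}
Let $d(x)$ be the number of elements of $\alpha$ below $x$ minus the number of elements of $\beta$ below $x$. Require $d(x)-1\neq0$ on $\alpha$ and $d(x)\neq0$ on $\beta$. By induction along the order, this says that the two sets alternate, starting with $\alpha$. Require also that every element of $\alpha$ has an element of $\beta$ above it. Finally, impose the same two inequations on the subsets of $\alpha$ and $\beta$ with each given label. By induction on $i$, these hold iff $a_i$ and $b_i$ have the same label for all $i$. Each $a_i$ then contributes $(-\frac12)^2$, and each $b_i$ contributes $1$.
\end{proof}

\subsection{Orders}

\begin{proposition}\label{twoorders}
Two linear orders are hard, and so is one strict partial order.
\end{proposition}

\begin{proof}
Let the orders be $<_1$ and $<_2$. We partition the domain into sets $P$ and $Q$. Let $P_j$ contain the elements of $P$ whose colour $\tin_j$ is not blank, and let $Q_j$ contain the elements of $Q$ whose colour $\tout_j$ is not blank. We require the following.
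\begin{enumerate}
\item The two orders agree on $P$ and on $Q$. In $<_1$, the set $P$ is matched to $Q$, with the tiles as labels.
\item For $j=1,2$, the set $P\setminus P_j$ is a nonempty initial segment of $P$, and $Q\setminus Q_j$ is a final segment of $Q$. The set $P\setminus P_1$ is a singleton.
\item In $<_j$, the set $Q_j$ labelled by $\tout_j$ is matched to $P_j$ labelled by $\tin_j$.
\item In $<_2$, the set $P\setminus P_2$ precedes all of $Q$, and $Q\setminus Q_2$ follows all of $P$.
\end{enumerate}
By the first condition, $<_1$ has the form $p_0,q_0,\dots,p_{N-1},q_{N-1}$, where $p_i$ and $q_i$ carry the same tile $t_i$. Put $m=|P\setminus P_2|$. The third condition pairs $q_i$ with $p_{i+s_j}$ for $i<N-s_j$, so $t_0\dots t_{N-1}$ is proper of width $m$. The order $<_2$ must be
\[
p_0,\dots,p_{m-1},\ q_0,p_m,\ q_1,p_{m+1},\ \dots,\ q_{N-m-1},p_{N-1},\ q_{N-m},\dots,q_{N-1}.
\]
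Conversely, every proper word and every choice of $<_1$ give a model. For $N=m^2$, the weighted count over $2N$ elements is therefore $(2N)!\,4^{-(3N-m-1)}\,\tau(N)$. This proves the first claim.

Given a strict partial order $\prec$, require that $P$ and $Q$ are chains. Extend $\prec$ to $<_1$ by putting $q$ before $p$ whenever $p\in P$ and $q\in Q$ are incomparable. Extend it to $<_2$ by the opposite rule. Both relations are quantifier-free definable tournaments. Neither has a directed triangle: two of its vertices would lie in the same chain, and transitivity of $\prec$ would then reverse one of its edges. So they are linear orders, and $\prec$ is their intersection. Every pair of orders found above arises in this way, namely from the partial order in which $p_i\prec q_l$ iff $i\leq l$, and $q_i\prec p_l$ iff $i+m\leq l$. Substituting the definitions of $<_1$ and $<_2$ into our sentence thus preserves the count.
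\end{proof}

\subsection{Prescribing cardinalities}

To prepare for connectedness, we introduce an auxiliary axiom. A \emph{signed equivalence} is an equivalence that multiplies the weight of the model by
\[
\mu(c):=(-1)^{c-1}(c-1)!,
\]
where $c$ is its number of classes. For the rest of this section, $\Gamma$ consists of two axioms. The first is an equivalence $E$. The second is an equivalence $E'$ or a linear order $<$. Each equivalence may be signed or not.

We want to prescribe the sizes of unary predicates. The weights cannot be varied, so the sizes have to be extracted from the single parameter $n$.

\begin{lemma}\label{card}
Let $\varphi$ be an $\FOt$-sentence with fixed weights and unary predicates $P_1,\dots,P_e$. Let $Z(s,k_1,\dots,k_e)$ be the total weight of the models of $\varphi\wedge\Gamma$ with domain $s$ and $|P_i|=k_i$. There is an $\FOt$-sentence $\psi$ with fixed weights such that $Z$ can be computed in time polynomial in $s$ with the weighted model count of $\psi\wedge\Gamma$ as an oracle.
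\end{lemma}

\begin{proof}
We may assume that $\varphi$ makes some unary predicate $O$ a singleton, since adding one multiplies $Z$ by $s$. If $\Gamma$ contains a linear order, we count only models in which it is the natural order. This divides every count over $n$ elements by $n!$.

We first describe a padding of $\varphi$. Relativize $\varphi$ to a fresh unary predicate $C$, the \emph{core}. Require that the symbols of $\varphi$, other than the two in $\Gamma$, hold only of tuples from the core. Require also that, under each equivalence, every element outside the core is equivalent to the element of $O$. A model on the core then has exactly one extension to the whole domain, and the numbers of classes do not change. Finally, add fresh binary symbols defined as $C\times C$, with weight $\rho$, and as the product of $P_i$ with the complement of $C$, with weight $\lambda_i$. The padded models with domain $n$ and $|C|=s$ have total weight
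\begin{equation}\label{pad}
\binom ns\rho^{s^2}\sum_{k_1,\dots,k_e\leq s}Z(s,k_1,\dots,k_e)\,\bigl(\lambda_1^{k_1}\cdots\lambda_e^{k_e}\bigr)^{n-s}.
\end{equation}

\smallskip\noindent\textbf{Case 1: $e=1$.}
Choose a positive integer $d$ such that $z(s,k):=d^{s^2}Z(s,k)$ is always an integer. We have $|z(s,k)|\leq2^{O(s^2)}$. Let $\psi$ be the padding with $\lambda_1=3$ and $\rho=2^{10}d$. The oracle returns
\[
A(n)=\sum_{k\leq s\leq n}\binom ns(3^k)^{n-s}\,2^{10s^2}z(s,k).
\]
For a polynomial $h(X)=\sum_nh_nX^n$, let $h^{[s]}(x)$ be the coefficient of $Y^s$ in $h(x+Y)$. Then
\begin{equation}\label{hermite}
\sum_nh_nA(n)=\sum_{k\leq s}h^{[s]}(3^k)\,2^{10s^2}z(s,k).
\end{equation}

Suppose that we want $z(s_0,k_0)$, where $k_0\leq s_0$. Take $L\geq s_0$ and put
\[
\Pi(X):=\prod_{0\leq k\leq L,\ k\neq k_0}(X-3^k),\qquad\Delta:=\Pi(3^{k_0}).
\]
The $i$th Taylor coefficient of $\Pi^{-(L+1)}$ at $3^{k_0}$ is an integer multiple of $\Delta^{-(L+1+i)}$. Hence the Taylor polynomial $\Theta$ of order $L$ of $\Delta^{2L+1}\Pi^{-(L+1)}$ at that point has integer coefficients. So does
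\[
h(X):=(X-3^{k_0})^{s_0}\,\Pi(X)^{L+1}\,\Theta(X),
\]
which can be computed in time polynomial in $L$. For $s,k\leq L$, the number $h^{[s]}(3^k)$ is $\Delta^{2L+1}$ if $(s,k)=(s_0,k_0)$, and $0$ otherwise. The terms of (\ref{hermite}) with $s>L$ are divisible by $2^{10L^2}$. Thus
\[
\sum_nh_nA(n)\equiv\Delta^{2L+1}\,2^{10s_0^2}\,z(s_0,k_0)\pmod{2^{10L^2}}.
\]
Let $v_2$ denote the $2$-adic valuation. Since $v_2(3^j-1)\leq v_2(j)+2$ for $j\geq1$, we have
\[
v_2(\Delta)\leq v_2(k_0!)+v_2((L-k_0)!)+2L\leq3L .
\]
Hence $v_2(\Delta^{2L+1})\leq9L^2$, and the congruence determines $z(s_0,k_0)$ modulo $2^{L^2-10s_0^2}$ whenever this exponent is positive. If $L$ is a sufficiently large constant multiple of $s_0$, this determines $z(s_0,k_0)$ itself.

\smallskip\noindent\textbf{Case 2: $e$ is arbitrary.}
Pad $\varphi$ with $\rho=1$ and distinct primes $\lambda_i$. Apply Case 1 to the padded sentence and the predicate $C$. This gives (\ref{pad}) for each pair $(n,s)$ separately. Fix $s$ and let $n-s$ run through $0,\dots,(s+1)^e-1$. We obtain a Vandermonde system with the distinct nodes $\lambda_1^{k_1}\cdots\lambda_e^{k_e}$, and solve it for $Z$.
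\end{proof}

\subsection{Equivalences}

\begin{proposition}\label{equiv}
An equivalence together with a second equivalence or a linear order is hard. Either equivalence may be signed.
\end{proposition}

\begin{proof}
We compute $\tau(N)$ for $N=m^2$ with $m\geq2$. The sentence will not depend on $m$. Only the cardinalities, prescribed by Lemma~\ref{card}, will. The domain consists of $N^2$ \emph{entries} and $\binom N2$ \emph{tokens}, and $N$ of the entries are \emph{heads}. We call the $E$-classes \emph{columns} and require that each contains exactly one head. Let $v(x)$ be the number of tokens in the column of $x$.

We shall define \emph{rows} and a count term $u(x)$, and require
\begin{equation}\label{offdiag}
v(x)-u(x)\neq0\quad\text{for all entries $x$ that are not heads.}
\end{equation}
We claim that $x\mapsto(u(x),v(x))$ is then a bijection from the entries to $\{0,\dots,N-1\}^2$. Moreover, $u$ numbers the rows, $v$ numbers the columns, and the heads form the diagonal.

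\smallskip\noindent\textbf{Case 1: the second axiom is an equivalence.}
The rows are the $E'$-classes, and $u(x)$ is the number of tokens in the row of $x$. We require in $\FOt$ that every row contains exactly one head, that no two entries share both row and column, and that every token shares both row and column with some head. There are $N$ rows and $N$ columns, so every row meets every column in exactly one entry. The row and the column of a head contain the same tokens. By (\ref{offdiag}), different heads have different numbers of tokens. These $N$ numbers add up to $\binom N2$, so they are $0,\dots,N-1$. This proves the claim.

\smallskip\noindent\textbf{Case 2: the second axiom is a linear order.}
We require that the least element is a head and that all tokens follow all entries. A row consists of a head and the following entries up to, but excluding, the next head. Let $u(x)$ be the number of heads $y\leq x$, minus one. Let $\mathit{pos}(x)$ be the number of entries below $x$ in its column. We require $\mathit{pos}(x)-u(x)\neq1$ and $\mathit{pos}(x)-u(x)\neq-1$ for all entries $x$.

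Going up a column, $\mathit{pos}-u$ starts at a value $\leq0$ and increases by at most one in each step. It never equals $1$, so $\mathit{pos}\leq u\leq N-1$ throughout. Every column therefore has at most $N$ entries, and hence exactly $N$. Going down a column, $u-\mathit{pos}$ likewise starts at a value $\leq0$, increases by at most one in each step, and never equals $1$. Thus $\mathit{pos}=u$, and every row meets every column in exactly one entry. By (\ref{offdiag}), the column whose head is in row $i$ has either $i$ tokens or at least $N$ tokens. The total is $\binom N2$, so it has $i$ tokens. This proves the claim.

\smallskip
In both cases, we require that all elements of a column carry the same tile. Let $t_v$ be the tile of column $v$. For $j=1,2$, we prescribe that exactly $s_j$ heads have a blank colour $\tin_j$. The numbers $N$ and $s_j$ are then given by count terms. We introduce a set $A_j$ of entries that are not heads, of prescribed size $N$, and require the following.
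\begin{enumerate}
\item Entries outside $A_j$ satisfy $v-u\neq s_j$ and $v-u\neq s_j-N$.
\item Entries whose colour $\tin_j$ is not blank satisfy $v-u\neq s_j-N$.
\item The colour $\tin_j$ of an entry in $A_j$ equals the colour $\tout_j$ of the head of its row.
\end{enumerate}
By the first condition, $A_j$ consists of exactly the $N$ entries with $v\equiv u+s_j\pmod N$, one in each row. The second condition says that $\tin_j(t_v)$ is blank for all $v<s_j$, which gives (T1). The third condition is (T2). In Case 1 it is an $\FOt$-sentence. In Case 2 it says that the heads are matched to $A_j$, so Lemma~\ref{match} applies.

Every proper word of length $N$ arises from the same number of models. With $s=N^2+\binom N2$, this number is $s!/\prod_{i<N}i!$ in Case 1. In Case 2 it has the additional factor $((N-1)!)^N\binom N2!$, for the orders within the rows and among the tokens. Each use of Lemma~\ref{match} contributes $4^{-N}$, and each signed equivalence contributes $\mu(N)$. For every other inequation, both whether it applies to an entry and its value there depend only on $u$, $v$ and $m$. The total weight is therefore $\tau(N)$ times a nonzero number that can be computed in polynomial time.
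\end{proof}

\section{Counting and axiom lists}

We can now classify all axiom lists.

\begin{theorem}\label{main}
Let $\Gamma$ be an axiom list.
\begin{enumerate}
\item If $\Gamma$ has rank at most $1$, then the weighted model counting problem of $\varphi\wedge\Gamma$ is in polynomial time for every sentence $\varphi$ of $\Uc$ and all weights.
\item If $\Gamma$ has rank at least $2$, then there are an $\FOt$-sentence $\varphi$ and fixed rational weights for which the weighted model counting problem of $\varphi\wedge\Gamma$ is $\Po$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{upper}. For the second, select one axiom of rank $2$ or two axioms of rank $1$. The other axioms can be ignored. Indeed, we force the remaining relations of rank $2$ to be empty. Each remaining axiom of smaller rank, on a symbol that $\varphi$ does not mention, multiplies the count by a positive number that is computable by Theorem~\ref{upper}.

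A transitive relation becomes a strict partial order when we require irreflexivity. So Proposition~\ref{twoorders} covers both axioms of rank $2$. By Propositions~\ref{twoorders} and~\ref{equiv}, it remains to show that each axiom of rank $1$ can simulate a linear order, an equivalence or a signed equivalence. For a total preorder, we require antisymmetry and use its strict part. For an acyclic relation, we require an edge between any two distinct elements. Strong connectedness becomes connectedness when we require symmetry and irreflexivity.

Finally, let $R$ be required to be a connected graph. Introduce a simple undirected graph $B\subseteq R$ and a relation $O$ that consists of exactly one orientation of each edge of $R\setminus B$. Put $w(O)=-\frac12$. Summing over $R$ and $O$ gives $B$ the weight
\[
g(B)=\sum_{R\supseteq B,\ R\text{ connected}}(-1)^{|R\setminus B|},
\]
where undirected edges are counted. By M\"obius inversion, $g$ is the unique function such that $\sum_{B\supseteq R}g(B)$ is $1$ for connected graphs $R$ and $0$ for all other graphs. Let $g'(B)$ be $\mu(c)$ if $B$ is a disjoint union of $c$ cliques, and $0$ otherwise. Then $\sum_{B\supseteq R}g'(B)$ is the sum of $\mu(|\pi|)$ over all partitions $\pi$ of the set of components of $R$. If there are $k$ components, this is the coefficient of $q$ in
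\[
\sum_\pi q(q-1)\cdots(q-|\pi|+1)=q^k ,
\]
which is $1$ for $k=1$ and $0$ otherwise. Hence $g=g'$, and the formula $Bxy\vee x=y$ acts as a signed equivalence.
\end{proof}

\section{Conclusions}

For the axioms considered here, the boundary of tractability is the same for every logic between $\FOt$ and $\Uc$. It is also the same whether the weights are fixed or part of the input. Trees, forests and successors never affect it, although the degree of our polynomial grows exponentially with their number. Two questions remain open. Our hard sentences use negative weights, so we have not classified unweighted counting for $\FOt$. Also, bipartiteness can serve as the one axiom of rank $1$ in Theorem~\ref{upper}, but we have not proved the matching lower bound for it.

\begin{thebibliography}{99}

\bibitem{beame}
P.~Beame, G.~Van den Broeck, E.~Gribkoff, and D.~Suciu.
Symmetric weighted first-order model counting.
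In \emph{PODS}, pages 313--328, 2015.

\bibitem{bedini}
A.~Bedini, S.~Caracciolo, and A.~Sportiello.
Hyperforests on the complete hypergraph by Grassmann integral representation.
arXiv:0802.1506, 2008.

\bibitem{tree}
T.~van Bremen and O.~Ku\v{z}elka.
Lifted inference with tree axioms.
\emph{Artificial Intelligence}, 2023.

\bibitem{skolem}
G.~Van den Broeck, W.~Meert, and A.~Darwiche.
Skolemization for weighted first-order model counting.
In \emph{KR}, 2014.

\bibitem{cjsss}
S.~Caracciolo, J.~L. Jacobsen, H.~Saleur, A.~D. Sokal, and A.~Sportiello.
Fermionic field theory for trees and forests.
\emph{Phys. Rev. Lett.}, 93:080601, 2004.

\bibitem{css}
S.~Caracciolo, A.~D. Sokal, and A.~Sportiello.
Grassmann integral representation for spanning hyperforests.
\emph{J. Phys. A}, 40, 2007. arXiv:0706.1509.

\bibitem{hella}
L.~Hella and A.~Kuusisto.
One-dimensional fragment of first-order logic.
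In \emph{Advances in Modal Logic 10}, pages 274--293, 2014.

\bibitem{kieku}
E.~Kiero\'nski and A.~Kuusisto.
Complexity and expressivity of uniform one-dimensional fragment with equality.
In \emph{MFCS}, pages 365--376, 2014.

\bibitem{two}
Q.~Kuang, V.~K\r{u}la, O.~Ku\v{z}elka, Y.~Wang, and Y.~Wang.
Weighted first order model counting for two-variable logic with axioms on two relations.
arXiv:2508.11515, 2025.

\bibitem{polys}
Q.~Kuang, O.~Ku\v{z}elka, Y.~Wang, and Y.~Wang.
Bridging weighted first order model counting and graph polynomials.
arXiv:2407.11877, 2024.

\bibitem{kl}
A.~Kuusisto and C.~Lutz.
Weighted model counting beyond two-variable logic.
In \emph{LICS}, pages 619--628, 2018. arXiv:1804.10185.

\bibitem{kuzelka}
O.~Ku\v{z}elka.
Weighted first-order model counting in the two-variable fragment with counting quantifiers.
\emph{J. Artif. Intell. Res.}, 70:1281--1307, 2021.

\bibitem{malhotra}
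S.~Malhotra, D.~Bizzaro, and L.~Serafini.
Lifted inference beyond first-order logic.
\emph{Artificial Intelligence}, 2025.

\bibitem{robinson}
R.~W. Robinson.
Counting labeled acyclic digraphs.
In \emph{New Directions in the Theory of Graphs}, pages 239--273. Academic Press, 1973.

\bibitem{sun}
S.~Sun, A.~Klipfel, O.~Ku\v{z}elka, Y.~Wang, and Y.~Chang.
A fast model counting algorithm for two-variable logic with counting and modulo counting quantifiers.
arXiv:2605.03391, 2026.

\bibitem{ordered}
J.~T\'oth, Q.~Kuang, K.~Zou, V.~K\r{u}la, Y.~Wang, Y.~Wang, and O.~Ku\v{z}elka.
Weighted first-order model counting over ordered domains.
arXiv:2608.10877, 2026.

\bibitem{order}
J.~T\'oth and O.~Ku\v{z}elka.
Lifted inference with linear order axiom.
In \emph{AAAI}, 2023.

\bibitem{valiant}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.}, 8(3):410--421, 1979.

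\end{thebibliography}

\appendix

\section{Appendix}

\subsection{The normal form}\label{appscott}

We remove nullary symbols by summing over their truth values, with the appropriate weights. We then repeatedly take an innermost quantified subformula $\chi$. It has at most one free variable $x_0$. We replace $\chi$ by $Px_0$, for a fresh unary predicate $P$ with $w(P)=\bar w(P)=1$, and add the conjunct $\forall x_0(Px_0\leftrightarrow\chi)$.

If $\chi$ is a sentence, we take $x_0$ to be a new dummy variable. The predicate $P$ is then constant, so $\chi$ can be replaced by $Py$ for any variable $y$ bound by the enclosing quantifier. If there is no enclosing quantifier, we use $Px$ and quantify $x$ universally at the end.

The process ends with a sentence of the form (\ref{scott}). The condition on the sets $Y_i$ is inherited from the third formation rule of $\Uc$. Every model of the original sentence has exactly one expansion satisfying the new sentence, and no other structure has one. So the weighted count is preserved under any axiom list.

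\subsection{Proof of Lemma \ref{tiling}}\label{apptiling}

Take a $\Po$-hard function $f\in\Po$. Let $M$ be a polynomial-time nondeterministic machine, with one one-way infinite tape, that has $f(k)$ accepting runs on $1^k$. Take also a deterministic one-tape machine $M'$ that halts on $1^k$ after exactly $c(k)$ steps. Here $c$ is to be strictly increasing, polynomially bounded, and greater than both $k$ and the running time of $M$. A fixed number of nested loops over the input gives such a machine.

We use Wang tiles with three tracks, with conditions on the tiles along each of the four borders of a rectangle. The first two tracks hold the usual tableaux of $M$ and $M'$, one configuration in each row. The tile under the head records the chosen transition, and head movements are passed through the west and east sides. A run thus determines its track uniquely. The bottom row holds the initial configurations on a common input $1^k$ with $k\geq1$. The machine $M$ repeats an accepting configuration, whereas $M'$ has no step after halting. In the top row, $M$ must be accepting and $M'$ must have halted.

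The third track has three tiles. One has colour $a$ on all sides, one has $b$ on all sides, and one has $a$ on its west and north sides and $b$ on its east and south sides. The west and north borders must have colour $a$, and the other two borders colour $b$. The third tile then occurs once in each row and once in each column. All tiles to its left are of the first kind, so their columns contain it in lower rows. Hence this track can be filled only if the rectangle is a square, and then uniquely. It follows that the square of side $c(k)+1$ has exactly $f(k)$ tilings.

We turn tilings into words. Let each tile also record which of its sides lie on the border, subject to the border conditions, and give these sides a new colour $\sharp$. Let every other north or south colour also record whether the west and east sides of the tile have colour $\sharp$. Take $\tin_2$ and $\tout_2$ to be the south and north colours, reading $\sharp$ as blank. Take $\tin_1$ and $\tout_1$ to be the west and east colours, where $\sharp$ is not read as blank. There are two exceptions: $\tin_1$ is blank on south-west corner tiles, and $\tout_1$ is blank on north-east corner tiles.

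A tiled rectangle, read row by row from the bottom, is then a proper word. Conversely, consider a proper word of width $m$ and length $N$. Among its first $m$ tiles, exactly $t_0$ has west colour $\sharp$. So the west colour $\sharp$ occurs exactly at the multiples of $m$. The last tile has east colour $\sharp$. If $N>m$, then so does $t_{N-m-1}$, and hence $m$ divides $N$. The word is therefore a tiled rectangle of width $m$, which must be a square. Thus $\tau((c(k)+1)^2)=f(k)$ for all $k\geq1$, and $\tau$ is $\Po$-hard. \qed

\end{document}
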